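\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\R}{\mathbb R}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tg}{\wt g}
\newcommand{\tn}{\wt\nabla}
\newcommand{\tRm}{\wt{\Rm}}
\newcommand{\tRic}{\wt{\Ric}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\title[Ricci de Turck flow with unbounded curvature]
{Ricci de Turck flow on incomplete manifolds with unbounded curvature}
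\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marxen and Vertman showed that an incomplete manifold of bounded curvature
admits a Ricci de Turck flow which remains uniformly close to the initial
metric. We replace the curvature bound by smallness of a scale invariant Kato
constant of the curvature. We also estimate all derivatives of the evolving
curvature without assumptions on derivatives of the initial one. For a large
class of manifolds with a one-sided sectional curvature bound, the Kato
condition is necessary as well as sufficient. The flow is unique under a
capacity condition which holds on compact edge spaces. Finally, we show in
every dimension $n\ge4$ that a bound on the Ricci curvature alone does not
suffice.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

Let $(M,\tg)$ be a connected smooth Riemannian manifold of dimension $n\ge2$,
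complete or not. We study the Ricci de Turck flow
\begin{equation}\label{flow}
\p_t g_{ij}=-2\Ric_{ij}+\n_iV_j+\n_jV_i,\qquad g(0)=\tg,
\end{equation}
where $V^i=g^{jk}(\Gamma^i_{jk}-\wt\Gamma^i_{jk})$. Extending work of Shi
\cite{Shi} on complete manifolds, Marxen and Vertman \cite[Theorem 1.1]{MV}
proved that if the curvature $\tRm$ of $\tg$ is bounded, then \eqref{flow} has
a solution with $g(t)\to\tg$ uniformly as $t\to0$. They asked
\cite[\S7]{MV} whether one can dispense with bounded curvature, and in
particular whether bounded Ricci curvature is enough.

We measure curvature as follows. Let $\mathcal A$ be the set of smooth families
$a(t)$, $t\in\R$, of symmetric contravariant $2$-tensors on $M$ with
$\frac12\tg^{-1}<a<2\tg^{-1}$. Let $G_a$ be the minimal fundamental solution of
\[
\Box_a:=\p_t-\tn_i\,a^{ij}\,\tn_j ,
\]
that is, the increasing limit of the Dirichlet fundamental solutions along an
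exhaustion of $M$. The \emph{uniform Kato constant} of a function $f\ge0$ is
\begin{equation}\label{kato}
\kappa_T(f):=\sup_{a\in\mathcal A}\,\sup_{x\in M}
\int_0^T\!\!\int_M G_a(x,T;y,s)f(y)\,dy\,ds .
\end{equation}
Admitting only $a=\tg^{-1}$ gives the classical Kato constant $k_T(f)$, and $f$
is in the \emph{Kato class} if $k_T(f)\to0$ as $T\to0$. The distance to the
singular set is
\[
\rho(x):=\sup\{r>0: B(x,r)\text{ is relatively compact}\}\in(0,\infty],
\]
and we put $\rho_1:=\min\{\rho,1\}$. We can now state the main result.

\begin{theo}\label{main}
There are constants $\ve(n),C(n,m)>0$ with the following property. If
$\kappa_T(|\tRm|)\le\ve(n)$ for some $T>0$, then \eqref{flow} has a smooth
solution on $M\times[0,T]$ such that, for all $x\in M$, $0<t\le T$ and $m\ge0$,
\begin{align}
|g-\tg|(x,t)&\le 8\,\kappa_t(|\tRic|),\label{main1}\\
|\n^m\Rm|(x,t)&\le
\frac{C(n,m)\,\kappa_t(|\tRm|)}{\min\{\rho(x),\sqrt t\}^{m+2}}.\label{main2}
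\end{align}
If in addition $\rho_1^{m+2}|\tn^m\tRm|$ is bounded for each $m\ge0$, then
$\rho_1^m|\tn^mg|$ and $\rho_1^{m+2}|\n^m\Rm|$ are bounded on $M\times[0,T]$
for each $m\ge0$.
\end{theo}

\begin{rem}
If $|\tRm|\le K$, then $\kappa_t(|\tRm|)\le Kt$ on any manifold. Hence
Theorem \ref{main} contains \cite[Theorem 1.1]{MV}. It also improves that
theorem for bounded curvature, since \eqref{main2} gives
\[
|\Rm|\le C(n)\,K\,(1+t/\rho^{2})
\]
with no further hypothesis. In \cite{MV} the bound is $|\Rm|=O(\rho_1^{-2})$,
and it is proved assuming $|\tn^m\tRm|=O(\rho_1^{-m})$.

Among the new cases (see Proposition \ref{criteria} and Remark \ref{edges}) are
manifolds with a Sobolev inequality and $|\tRm|\in L^p+L^\infty$, $p>n/2$, and
compact edge spaces with $|\tRm|=O(\rho^{-2+\gamma})$, $\gamma>0$, with no
restriction on cone angles.
\end{rem}

We call $(M,\tg)$ a \emph{PI manifold}, with constants $A$ and $r_0$, if
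$C_c^\infty(M)$ is dense in $H^1(M)$ and, for all $B=B(x,r)$ with $r\le r_0$
and all $u\in H^1(M)$,
\[
|B(x,2r)|\le A|B|<\infty,\qquad
\int_B|u-u_B|^2\le Ar^2\int_{B(x,Ar)}|\tn u|^2 .
\]
Here $u_B$ is the mean value of $u$ on $B$. On PI manifolds $\kappa_t$ and
$k_t$ are comparable, and the hypothesis of Theorem \ref{main} is sharp in the
following sense.

\begin{theo}\label{iff}
Let $(M,\tg)$ be a PI manifold whose sectional curvature is bounded from below
or bounded from above. Then \eqref{flow} has a smooth short-time solution with
$\sup_M|g(t)-\tg|\to0$ as $t\to0$ if and only if $|\tRm|$ is in the Kato class.
\end{theo}

On complete manifolds the classical Kato constant is always enough, and we
obtain a Ricci flow with no noncollapsing assumption.

\begin{cor}\label{complete}
There is $\ve'(n)>0$ such that every complete $(M,\tg)$ with
$k_T(|\tRm|)\le\ve'(n)$ is the initial value of a complete Ricci flow on
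$[0,T]$ with $|\Rm|\le C(n)\,k_t(|\tRm|)/t$.
\end{cor}

The next result concerns uniqueness.

\begin{theo}\label{unique}
In the setting of Theorem \ref{main}, suppose that there are $x_0\in M$, $A>0$
and compactly supported Lipschitz functions $\chi_j\to1$ (pointwise) with
\begin{equation}\label{cap}
\int_M|\tn\chi_j|^2\,e^{-A\,d(x_0,\cdot)^2}\longrightarrow0 .
\end{equation}
Let $g'$ be a smooth solution of \eqref{flow} on $M\times[0,T']$, $T'\le T$.
Assume either that $|g'-\tg|\le\delta(n)$, for a certain $\delta(n)>0$, or that
$t\mapsto g'(t)$ is continuous in the supremum norm. Then $g'$ is the solution
of Theorem \ref{main}.
\end{theo}

Condition \eqref{cap} holds on compact edge spaces. The flow which Vertman
\cite{Ver} constructs on such spaces, with the initial metric as reference
metric, lies in parabolic H\"older spaces and so is continuous in the supremum
norm. For bounded curvature it therefore agrees for a short time with the flow
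of \cite{MV}. This is the first question of \cite[\S7]{MV}. Our last result
shows that Ricci curvature cannot replace the full curvature in
\cite[Theorem 1.1]{MV} or in Theorem \ref{main}.

\begin{theo}\label{counter}
For each $n\ge4$ there are $\delta>0$ and a connected $(M^n,\tg)$ of bounded
Ricci curvature such that for no $T>0$ does \eqref{flow} have a smooth solution
on $M\times[0,T]$ with $|g-\tg|\le\delta$. The manifold can be taken complete
or incomplete.
\end{theo}

Apart from \cite{MV}, flows that preserve a singularity have been constructed
for specific singular structures, see for example \cite{Yin,MRS,Ver,KV}. The
papers \cite{Ver,KV} allow non-flat cones subject to a spectral stability
condition. Such cones are not covered by Theorem \ref{main}. For complete
manifolds of unbounded curvature, existence is known under $L^p$ or $L^{n/2}$
curvature bounds combined with a Sobolev inequality or noncollapsing
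\cite{Xu,CCL,CM}, and for metrics controlled by a complete background metric of
bounded curvature \cite{Sim,CL}. Lee \cite{Lee} treats Kato-type \emph{lower}
curvature bounds on compact noncollapsed manifolds. We know of no earlier
extension of the theorem of \cite{MV} to unbounded curvature.

The exhaustion scheme is that of \cite{Shi,MV}. The differential inequality for
$|g-\tg|^2$ is familiar from stability theory \cite{SSS}. We use it in
divergence form and absorb the curvature term as in Khasminskii's lemma. The
main work is the proof of \eqref{main2}, where we have no pointwise control of
$\tn g$ or $V$. We control the flow lines of $V$ on average instead.

The paper is arranged as follows. In \S\ref{review} we recall Shi's estimates
and discuss Kato constants. A priori estimates for the metric and for the
curvature are proved in \S\ref{metric} and \S\ref{curv}. We deduce Theorem
\ref{main}, Corollary \ref{complete} and Theorem \ref{iff} in \S\ref{exist}.
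Theorems \ref{unique} and \ref{counter} are proved in \S\ref{uniq} and
\S\ref{example}.
\medskip

\textit{Notation:} A tilde marks quantities belonging to $\tg$, and
$h:=g-\tg$. Balls, the distance $d$, volumes $|B|$, integrals and norms refer to
$\tg$, except that $\n^m\Rm$ is measured with $g(t)$. We write $S*S'$ for a
linear combination of contractions of $S\otimes S'$. Unless stated otherwise,
$c,C>0$ depend only on $n$, and $C_m$ only on $n$ and $m$. The constants
$\ve(n)$ and $\ve_0(n)$ will be decreased finitely many times.

\section{Review of Shi's estimates and of Kato constants}\label{review}

\subsection{The equation and its local estimates}
Suppose $|h|\le\frac14$. By \cite[Lemma 2.1]{Shi}, the evolution equation in
\eqref{flow} reads
\begin{equation}\label{eq}
\Box_{g^{-1}}h=\mathcal R(h)+\mathcal Q,\qquad
\mathcal Q=g^{-1}*g^{-1}*\tn h*\tn h,
\end{equation}
where $\mathcal R(h)_{ij}=-g^{ab}\tg^{pq}(g_{ip}\wt R_{jaqb}+g_{jp}\wt
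R_{iaqb})$. Shi uses the operator $\mathcal P:=\p_t-g^{ab}\tn_a\tn_b$ in place
of $\Box_{g^{-1}}$, which only changes $\mathcal Q$ by a term of the same form.
Expanding $g^{-1}$ gives
\begin{equation}\label{R}
\begin{split}
&\mathcal R(h)_{ij}=-2\tRic_{ij}+2\wt R_{iajb}h^{ab}+(\tRic*h)_{ij}
+O(|\tRm||h|^2),\\
&|\mathcal R(h_1)-\mathcal R(h_2)|\le C|\tRm||h_1-h_2| .
\end{split}
\end{equation}
The two curvature tensors, regarded as $(1,3)$-tensors, are related by
\begin{equation}\label{diff}
\Rm=\tRm+\n\Theta+\Theta*\Theta,\qquad
\Theta:=\Gamma-\wt\Gamma=g^{-1}*\tn h,
\end{equation}
where $\n\Theta$ stands for an antisymmetrized derivative. In particular
$|V|\le C|\tn h|$.

\begin{lem}[{\cite[Lemmas 4.1, 4.2]{Shi}, \cite[Lemmas 3.1, 4.1, 5.1]{MV}}]
\label{interior}
There is $0<\ve_0(n)\le\frac14$ with the following property. Let $B(x,1)$ be
relatively compact, with $|\tn^j\tRm|\le A_j$ on it for all $j\ge0$. If $g$
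solves \eqref{flow} on $B(x,1)\times[0,\tau]$ and $|h|\le\ve_0$, then
$|\tn^mg|(x,t)$ is bounded for $t\in[0,\tau]$ in terms of $n$, $m$ and $(A_j)$
only.
\end{lem}

\begin{lem}[{Shi, see \cite[Theorem 1.4.2]{CZ}}]\label{shi}
Consider a Ricci flow on $U\times[0,\tau]$, $\tau\le c(n)$, with
$|\Rm|\le S\le1$. Suppose that the ball of radius $r$ about $y$ at time $0$ is
relatively compact in $U$. Then
$|\n^m\Rm|(y,\tau)\le C_mS\,(r^{-m}+\tau^{-m/2})$.
\end{lem}

\subsection{Kato constants}
We have $\int G_a(x,t;y,s)\,dy\le1$, and $\mathcal A$ is invariant under
translations of time. By the composition law for $G_a$, both $\kappa_t$ and
$k_t$ are therefore nondecreasing and subadditive in $t$.

Below, $D$ denotes a relatively compact domain with smooth, possibly empty,
boundary, and $f\ge0$ is locally Lipschitz. A smooth family $a$ on
$\ov D\times[0,t]$ or $M\times[0,t]$ with $\frac12\tg^{-1}<a<2\tg^{-1}$ extends
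to an element of $\mathcal A$ by a partition of unity. The maximum principle
gives two comparison statements for such $a$.
\begin{itemize}
\item[(C1)] If $\Box_au\le f$ on $D\times[0,t]$ and $u$ vanishes on the
parabolic boundary, then $u\le\kappa_t(f)$.
\item[(C2)] If $\Box_au\ge f$ and $u\ge0$ on $M\times[0,t]$, then
$\int_0^t\int_MG_a(x,t;y,s)f(y)\,dy\,ds\le u(x,t)$.
\end{itemize}
The next lemma is classical. We include a proof that does not use completeness.

\begin{lem}\label{form}
Every compactly supported Lipschitz function $\phi$ satisfies
\[
\int f\phi^2\le2\kappa_T(f)\int\bigl(|\tn\phi|^2+T^{-1}\phi^2\bigr).
\]
\end{lem}

\begin{proof}
We may assume $0<\kappa:=\kappa_T(f)<\infty$. Choose $D$ containing the support
of $\phi$, and solve $\p_tw=\wt\Delta w+f$ with $w=\kappa$ on the parabolic
boundary. Then $\kappa\le w\le2\kappa$ on $D\times[0,T]$. Integrating by parts,
\[
\frac1{2\kappa}\int f\phi^2\le\int\frac{\p_tw-\wt\Delta w}{w}\,\phi^2
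\le\frac d{dt}\int\phi^2\log w+\int|\tn\phi|^2 .
\]
Now integrate over $[0,T]$ and use $\log2<1$.
\end{proof}

\begin{pro}\label{criteria}
\begin{enumerate}
\item[(a)] On any manifold, $\kappa_t(f)\le t\sup f$.
\item[(b)] Suppose $\|\phi\|_{2\nu/(\nu-2)}\le A\|\phi\|_{H^1}$ for some
$\nu>2$ and all $\phi\in C_c^\infty(M)$. Then
$\kappa_t(f)\le C(\nu,p,A)\,t^{1-\nu/(2p)}\|f\|_p$ for $p>\nu/2$ and $t\le1$.
\item[(c)] On a PI manifold there is $C=C(A)$ such that for $t\le r_0^2$ and
all $a\in\mathcal A$
\[
C^{-1}k_t(f)\le\sup_x\int_0^t\!\!\int_MG_a(x,t;y,s)f(y)\,dy\,ds\le Ck_t(f).
\]
In particular $k_t\le\kappa_t\le Ck_t$.
\end{enumerate}
\end{pro}

\begin{proof}
Part (a) follows from $\int G_a\,dy\le1$. In (b), Nash's estimate gives
$G_a\le C(t-s)^{-\nu/2}$ for $t-s\le1$. So the norm of $G_a(x,t;\cdot,s)$ in
$L^{p/(p-1)}$ is at most $C(t-s)^{-\nu/(2p)}$, and we apply H\"older's
inequality.

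In (c), the Dirichlet integral is a regular strongly local Dirichlet form on the
metric completion of $M$, with intrinsic distance $d$. Volume doubling and the
Poincar\'e inequality imply the parabolic Harnack inequality and two-sided
Gaussian bounds for all uniformly comparable time-dependent forms
\cite{Stu,LSC}. Thus, for $\tau=t-s\le r_0^2$,
\[
\frac{e^{-Cd(x,y)^2/\tau}}{C\,|B(x,\sqrt\tau)|}\le G_a(x,t;y,s)\le
\frac{C\,e^{-d(x,y)^2/(C\tau)}}{|B(x,\sqrt\tau)|}.
\]
The heat kernel $p_\tau$ of $\tg$ obeys the same bounds. With a larger $C$ we
obtain $C^{-1}p_{\tau/C}\le G_a\le Cp_{C\tau}$ for $\tau\le r_0^2/C$. The claim
follows by integration and subadditivity.
\end{proof}

\begin{rem}\label{edges}
Let $M$ be the regular part of a compact space with conical or edge
singularities whose links are connected and of positive dimension. Then $M$ is a
PI manifold, cf.\ \cite{ACM}, and logarithmic cutoff functions satisfy
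\eqref{cap}. For $0<\gamma\le2$, the mean of $\rho^{\gamma-2}$ over any ball of
radius $r\le1$ is $O(r^{\gamma-2})$. The Gaussian upper bound then gives
$\kappa_t(\rho^{\gamma-2})=O(t^{\gamma/2})$.
\end{rem}

\section{A priori estimates of $g$ and $\tn g$ along the flow}\label{metric}

Fix $D$ and $\chi\in C_c^\infty(D)$ with $0\le\chi\le1$. We consider the problem
\begin{equation}\label{dir}
\Box_{g^{-1}}h=\chi\,\mathcal R(h)+\mathcal Q\ \text{ in }D,\qquad
h|_{\p D}=0,\qquad h|_{t=0}=0 .
\end{equation}
Because of the factor $\chi$, the compatibility conditions at $\p D\times\{0\}$
hold to all orders.

\begin{lem}\label{sub}
Let $h$ satisfy \eqref{eq} or the equation in \eqref{dir}, with $|h|\le\ve_0$.
Then there is $c_0=c_0(n)$ such that
\begin{equation}\label{subeq}
\Box_{g^{-1}}|h|^2\le-|\tn h|^2+4|\tRic||h|+c_0|\tRm||h|^2 .
\end{equation}
The same inequality holds for $\mathcal P|h|^2$.
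\end{lem}

\begin{proof}
We have $\Box_{g^{-1}}|h|^2=2\langle h,\Box_{g^{-1}}h\rangle
-2g^{ab}\langle\tn_ah,\tn_bh\rangle$, and likewise for $\mathcal P$. The last
term is at most $-\frac32|\tn h|^2$. For small $\ve_0$ we have
$2|h||\mathcal Q|\le\frac12|\tn h|^2$. Finally
$|\mathcal R(h)|\le2|\tRic|+C|\tRm||h|$ by \eqref{R}.
\end{proof}

\begin{lem}\label{C0}
Let $h$ be a smooth solution of \eqref{dir} on $\ov D\times[0,t]$ with
$|h|\le\ve_0$. If $c_0\,\kappa_t(|\tRm|)\le\frac12$, then
$|h|\le8\kappa_t(|\tRic|)\le8\sqrt n\,\kappa_t(|\tRm|)$.
\end{lem}

\begin{proof}
Let $H:=\max|h|$. By \eqref{subeq},
$\Box_{g^{-1}}|h|^2\le4H|\tRic|+c_0H^2|\tRm|$. Hence (C1) gives
$H^2\le4H\kappa_t(|\tRic|)+\frac12H^2$. The second inequality follows from
$|\tRic|\le\sqrt n\,|\tRm|$.
\end{proof}

The following continuation lemma follows \cite[\S\S3, 4]{Shi}.

\begin{lem}\label{extend}
A smooth solution of \eqref{dir} on $\ov D\times[0,\tau)$, $\tau<\infty$, with
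$|h|\le\ve_0$ extends smoothly to $\ov D\times[0,\tau]$.
\end{lem}

\begin{proof}
In this proof $C,C'$ may depend on $D$, $\chi$ and $\tg$. Let $e$ be a smooth
symmetric $2$-tensor on $\ov D$. Then
$\mathcal P\langle h,e\rangle\le C(1+|\tn h|^2)$. By Lemma \ref{sub}, the
function $w:=\langle h,e\rangle+C|h|^2$ satisfies $\mathcal Pw\le C'$. It is
bounded and vanishes on the parabolic boundary. For large $\beta$, the function
$\phi:=1-e^{-\beta d(\cdot,\p D)}$ satisfies $\mathcal P\phi\ge1/C$ on a fixed
collar of $\p D$. So $w\le C\phi$ there by the maximum principle. We apply this
to $\pm e$ for finitely many $e$ that span every fibre, and find $|\tn h|\le C$
on $\p D\times[0,\tau)$.

Differentiating the equation and using Young's inequality gives
\[
\mathcal P|\tn h|^2\le-|\tn^2h|^2+c_1|\tn h|^4+C,\qquad c_1=c_1(n).
\]
Put $b:=1/(8c_1)$, assume $\ve_0^2\le b/256$, and let
$\psi:=(b+|h|^2)|\tn h|^2$. The cross term in $\mathcal P\psi$ is at most
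\[
16|h||\tn h|^2|\tn^2h|\le b|\tn^2h|^2+\tfrac14|\tn h|^4 .
\]
Therefore $\mathcal P\psi\le-\frac12|\tn h|^4+C|\tn h|^2+C$, and the maximum
principle bounds $\tn h$ on $\ov D\times[0,\tau)$.

In local coordinates each component of $h$ now solves a scalar uniformly
parabolic equation with bounded right-hand side and zero boundary values. The
H\"older, $W^{2,1}_p$ and Schauder estimates \cite[Chapters III, IV]{LSU},
applied in this order, bound all derivatives of $h$.
\end{proof}

\section{A priori estimates of $\n^m\Rm$ along the flow}\label{curv}

The estimate of this section uses $\tRm$ only through a quadratic form bound.

\begin{pro}\label{curvest}
There is $\delta_0(n)>0$ with the following property. Let $g$ solve
\eqref{flow} on $M\times[0,t_0]$, and let $\delta\le\delta_0$. Suppose that
\begin{equation}\label{hyp}
|h|\le\delta,\qquad
\int|\tRm|\,\phi^2\le\delta\int\bigl(|\tn\phi|^2+t_0^{-1}\phi^2\bigr)
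\end{equation}
for all compactly supported Lipschitz functions $\phi$. Then for all $x_0\in M$
and $m\ge0$
\[
|\n^m\Rm|(x_0,t_0)\le C_m\,\delta\,\min\{\rho(x_0),\sqrt{t_0}\}^{-m-2}.
\]
\end{pro}

We deduce this from the next lemma, whose proof is given afterwards.

\begin{lem}\label{local}
There are $\delta_0(n),\theta(n)\in(0,1)$ with the following property. Let
$B(x,1)$ be relatively compact and let $g$ solve \eqref{eq} on
$B(x,1)\times[-1,0]$. Assume there that \eqref{hyp} holds with $t_0=1$ and
$\delta\le\delta_0$, and that $|\Rm|\le S\le1$. Then:
\begin{enumerate}
\item[(a)] the integral curve of $-V$ through $(x,0)$ exists on $[-\theta,0]$
and stays in $B(x,\frac12)$;
\item[(b)] $|\n^m\Rm|(x,0)\le C_mS$;
\item[(c)] if $|\Rm|(x,0)\ge S/4$, then $S\le C\delta$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Proposition \ref{curvest}]
We use the standard point selection argument. Let
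$r_0:=\frac12\min\{\rho(x_0),\sqrt{t_0}\}$. On the compact set
$\ov{B(x_0,r_0)}\times[t_0-r_0^2,t_0]$ define
\[
\ell(y,t):=\min\bigl\{r_0-d(x_0,y),\ (t-t_0+r_0^2)^{1/2}\bigr\}.
\]
Let $\ell^2|\Rm|$ attain its maximum, which we may assume positive, at $(y,t)$.
Write $\ell_*:=\ell(y,t)$, $Z:=|\Rm|(y,t)$ and
$r:=\frac12\min\{\ell_*,Z^{-1/2}\}$. On $B(y,r)\times[t-r^2,t]$ we have
$\ell\ge\ell_*/2$, and hence $|\Rm|\le4Z$.

Rescale $g$, $\tg$ and time by $r^{-2}$. Since $r^2\le t_0$, Lemma \ref{local}
applies with $S=4Zr^2=\min\{Z\ell_*^2,1\}$, and the curvature at the centre is
$S/4$. Part (c) gives $S\le C\delta$, which is less than $1$ for small
$\delta_0$. Therefore $Z\ell_*^2\le C\delta$.

It follows that $|\Rm|\le4C\delta r_0^{-2}$ on
$B(x_0,r_0/2)\times[t_0-r_0^2/4,t_0]$. Part (b), applied at the scale $r_0/2$,
finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{local}]
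Write $B_s:=B(x,s)$ and $v:=|B_{3/4}|$.
\medskip

\noindent\textbf{Step 1: Integral estimates.}
For small $\delta_0$, the $g(0)$-ball of radius $\frac45$ about $x$ contains
$B_{3/4}$ and is relatively compact in $B_1$. The Bishop--Gromov inequality for
$g(0)$ gives
\begin{equation}\label{doub}
v\le C(n,s)\,|B_s|,\qquad0<s\le\tfrac34 .
\end{equation}
Let $0\le\phi\le1$ equal $1$ on $B_{1/2}$ and $0$ outside $B_{3/4}$, with
$|\tn\phi|\le4$. By \eqref{hyp}, $\int|\tRm|\phi^2\le17\delta v$. Multiplying
\eqref{subeq} by $\phi^2$ and integrating over space and time, we get
\[
\iint\phi^2|\tn h|^2\le C\delta^2v+C\delta\iint\phi\,|\tn\phi||\tn h| .
\]
With Young's inequality we conclude that
\begin{equation}\label{int}
\int_{B_{1/2}}|\tRm|\le C\delta v,\qquad
\int_{-1}^0\int_{B_{1/2}}|\tn h|^2\le C\delta^2v .
\end{equation}

\noindent\textbf{Step 2: Control of the flow lines.}
Let $U:=B_{1/20}$, and let $\Phi_t$ solve $\p_t\Phi_t=-V(\Phi_t,t)$,
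$\Phi_0=\mathrm{id}$. Choose $\theta(n)$ so small that Lemma \ref{shi} applies
for $\tau\le\theta$, and that a Ricci flow with $|\Rm|\le1$ changes the metric
by a factor of at most $2$ in time $\theta$.

Suppose that $t\in[-\theta,0]$, and that $\Phi_s$ is defined on $\ov U$ with
image in $B_{1/2}$ for all $s\in[t,0]$. Then $\hat g(s):=\Phi_s^*g(s)$ is a
Ricci flow on $U$ with $\hat g(0)=g(0)$ and curvature at most $1$. Hence
\begin{equation}\label{bilip}
\tfrac14\tg\le\hat g(s)\le4\tg,\qquad\tfrac14\tg\le\Phi_s^*\tg\le4\tg .
\end{equation}
So the injective map $\Phi_s$ has Jacobian at least $2^{-n}$, and
$\Phi_s(\ov U)$ has diameter at most $\frac15$. By \eqref{int} and \eqref{doub},
\[
\int_Ud(\Phi_t(y),y)\,dy\le\int_t^0\!\!\int_U|V|(\Phi_s(y),s)\,dy\,ds
\le2^n\int_{-1}^0\int_{B_{1/2}}|V|\le C\delta\,|U| .
\]
For small $\delta_0$, some point of $U$ is therefore moved by less than
$\frac1{20}$. Together with the diameter bound, this shows that $\Phi_t(\ov U)$
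lies in the compact set $\ov{B_{3/10}}$. The set of times $t$ as above is thus
open and closed in $[-\theta,0]$, which proves (a).

Lemma \ref{shi} now applies to $\hat g$ on $U\times[-\theta,0]$ and gives
\begin{equation}\label{hat}
|\n^m\Rm(\hat g)|_{\hat g}\le C_mS\quad\text{on }B_{1/40}\times[-\theta/2,0].
\end{equation}
This contains (b).
\medskip

\noindent\textbf{Step 3: Testing the curvature against itself.}
Suppose $|\Rm|(x,0)\ge S/4>0$. By \eqref{hat} and the evolution equation of the
curvature, the function $|\Rm(\hat g)|_{\hat g}$ is $CS$-Lipschitz in space and
time. So it is at least $S/8$ on $B_s\times[-s,0]$ for some
$0<s=s(n)<\min\{\frac1{40},\frac\theta2\}$. By \eqref{int} there is
$t\in[-s,0]$ with $\int_{B_{1/2}}|\Theta(t)|^2\le C\delta^2v$.

Let $0\le\zeta\le1$ be a $C$-Lipschitz function which equals $1$ on $B_{s/2}$
and is supported in $B_s$. The tensor
\[
E:=(\zeta\circ\Phi_t^{-1})\,\Rm(g(t))
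\]
has compact support in $B_{1/2}$, and $|E|+|\n E|\le CS$ by \eqref{bilip} and
\eqref{hat}. We pair \eqref{diff} with $E$ and integrate by parts with respect
to $g(t)$. Using \eqref{doub} and \eqref{bilip} for the first inequality, we
find
\[
cS^2v\le\int\langle\Rm,E\rangle_{g(t)}\,d\mathrm{vol}_{g(t)}
\le CS\int_{B_{1/2}}\bigl(|\tRm|+|\Theta|+|\Theta|^2\bigr)\le CS\delta v .
\]
The volume $v$ cancels, and (c) follows.
\end{proof}

\section{Proof of the existence and regularity results}\label{exist}

\subsection{Proof of Theorem \ref{main}}
Choose $\ve=\ve(n)$ with $c_0\ve\le\frac12$ and
$16\sqrt n\,\ve\le\min\{\ve_0,\delta_0\}$. Problem \eqref{dir} is a strictly
parabolic system with scalar principal part and compatible data, so it has a
smooth solution for a short time. Let $[0,\tau)$ be the maximal interval on
which the solution exists with $|h|<\ve_0$. If $\tau\le T$, then
$|h|\le\ve_0/2$ by Lemma \ref{C0}. By Lemma \ref{extend} we can then restart
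the solution at time $\tau$, which is a contradiction. So the solution exists on
$[0,T]$, and it satisfies \eqref{main1} by Lemma \ref{C0}.

Take an exhaustion $D_j$ of $M$ and cutoff functions $\chi$ which equal $1$ on
$D_{j-1}$. The corresponding metrics $g_j$ solve \eqref{flow} on
$D_{j-1}\times[0,T]$. By Lemma \ref{interior}, rescaled, and by the equation,
all their derivatives are bounded on compact subsets of $M\times[0,T]$,
uniformly for large $j$. A subsequence converges smoothly on compact sets to a
solution $g$ of \eqref{flow} which satisfies \eqref{main1}.

Fix $t_0\in(0,T]$. By \eqref{main1} and Lemma \ref{form}, condition \eqref{hyp}
holds with $\delta=8\sqrt n\,\kappa_{t_0}(|\tRm|)$. Proposition \ref{curvest}
gives \eqref{main2}.

Finally, suppose $|\tn^j\tRm|\le A_j\rho_1^{-j-2}$ for all $j$. Let $x\in M$ and
$r:=\rho_1(x)/2$. Then $\rho_1\ge r$ on $B(x,r)$. After rescaling by $r^{-2}$,
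Lemma \ref{interior} bounds $r^m|\tn^mg|(x,t)$ independently of $(x,t)$. The
bound on $r^{m+2}|\n^m\Rm|$ follows by differentiating \eqref{diff}.\qed

\subsection{Proof of Corollary \ref{complete}}
We use \cite[Theorem A]{CMT}. If $M$ is complete and $k_T(|\tRic|)\le1/(3n)$, it
provides a function $0\le u\le C(n)$ such that
$(M,e^{2u}\tg,e^{2u}d\mathrm{vol})$ is an $\mathrm{RCD}(-C(n)/T,N(n))$ space.
Such spaces satisfy volume doubling and a Poincar\'e inequality. So $M$ is a PI
manifold with $r_0=\sqrt T$ and $A=A(n)$. By Proposition \ref{criteria}(c),
Theorem \ref{main} applies if $\ve'$ is small. As $\rho=\infty$, it gives
$|\Rm|\le Ck_t(|\tRm|)/t\le1/t$.

Apply Lemma \ref{local}(a) at any $(x,t)$, at the scale $\sqrt t/2$. The
integral curve of $-V$ through $(x,t)$ exists on $[(1-\theta/4)t,t]$ and stays
within distance $\sqrt t$ of $x$. Iterating and summing a geometric series, we
see that it stays in the compact set $\ov{B(x,C\sqrt t)}$ and extends to time
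$0$. By the same bound, a curve starting at time $0$ cannot leave a fixed
compact set up to time $T$. Thus $-V$ generates diffeomorphisms $\Phi_t$ of $M$
with $\Phi_0=\mathrm{id}$, and $\Phi_t^*g(t)$ is the required Ricci flow.\qed

\subsection{Proof of Theorem \ref{iff}}
Sufficiency follows from Theorem \ref{main} and Proposition \ref{criteria}(c).

For necessity, choose $s\in\{1,-1\}$ and $K\ge0$ such that
$s\cdot\wt{\sec}\ge-K$. The norm of a curvature tensor with nonnegative
sectional curvature is bounded by $C(n)$ times its scalar curvature. Hence the
scalar curvature $\wt R$ of $\tg$ satisfies $s\wt R\ge c|\tRm|-CK$.

Let $g$ be a solution with $H(t):=\sup_{M\times[0,t]}|h|\to0$ as $t\to0$. Taking
the $\tg$-trace of \eqref{eq} gives
\[
|\Box_{g^{-1}}\tr h+2\wt R|\le C_1\bigl(|\tRm||h|+|\tn h|^2\bigr).
\]
Put $w:=-s\tr h-C_1|h|^2$. If $H(t)$ is small enough, then by \eqref{subeq}
\[
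\Box_{g^{-1}}w\ge2s\wt R-C|\tRm||h|\ge c|\tRm|-CK\quad\text{on }M\times[0,t].
\]
Apply (C2) to the nonnegative function $w(x,\tau)+CH(t)+CK\tau$, and then use
the lower bound in Proposition \ref{criteria}(c). For small $t$ this gives
\[
k_t(|\tRm|)\le C(n,A)\,\bigl(H(t)+Kt\bigr),
\]
and the right-hand side tends to $0$.\qed

\section{Proof of the uniqueness result}\label{uniq}

We use an energy argument with a Gaussian weight, as Kotschwar \cite{Kot} does
for complete Ricci flows. Since the gradients of the solutions may be unbounded,
we add a second weight, in the spirit of J\"ager and Kaul's uniqueness proof for
harmonic maps \cite{JK}.

\begin{proof}[Proof of Theorem \ref{unique}]
Let $g_i=\tg+h_i$, $i=1,2$, be solutions with $|h_i|\le\delta\le\ve_0$, where
$\delta=\delta(n)$ is fixed below. Put $w:=h_1-h_2$ and
$N^2:=|\tn h_1|^2+|\tn h_2|^2$. By \eqref{eq} and \eqref{R},
\begin{equation}\label{w}
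\begin{gathered}
\p_tw=\wt{\Div}\bigl(g_1^{-1}\tn w+X\bigr)+E,\\
|X|\le CN|w|,\qquad|E|\le C\bigl(|\tRm||w|+N|\tn w|+N^2|w|\bigr).
\end{gathered}
\end{equation}
Let $\omega:=1+\Lambda(|h_1|^2+|h_2|^2)$ with $4\Lambda\delta\le1$. Then
$1\le\omega\le2$ and $|\tn\omega|\le N$. Let $\phi$ be a Lipschitz function
which is smooth in time and has fixed compact support in space. Testing
\eqref{w} with $2\phi^2\omega w$ and using Young's inequality, we get
\begin{equation}\label{w1}
\int\phi^2\omega\,\p_t|w|^2\le-\int\phi^2|\tn w|^2
+c_2\int|w|^2\bigl(\phi^2N^2+\phi^2|\tRm|+|\tn\phi|^2\bigr).
\end{equation}
Here $c_2=c_2(n)$ does not depend on $\Lambda$. Next we test \eqref{subeq}, for
$h_1$ and for $h_2$, with $\Lambda\phi^2|w|^2$. Since
$|\tn|h_i|^2|\le2\delta N$, this gives
\begin{equation}\label{w2}
\begin{split}
\int\phi^2|w|^2\p_t\omega\le&-\Lambda\int\phi^2|w|^2N^2\\
&+c_3\Lambda\delta\int\Bigl(\phi^2|\tn w|^2
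+|w|^2\bigl(\phi^2N^2+\phi^2|\tRm|+|\tn\phi|^2\bigr)\Bigr)
\end{split}
\end{equation}
with $c_3=c_3(n)$. Fix $\Lambda:=c_2+1$, and then $\delta$ so that also
$c_3\Lambda\delta\le\frac12$. In the sum of \eqref{w1} and \eqref{w2}, the terms
containing $N^2$ have a negative total coefficient. Lemma \ref{form}, applied to
$\phi|w|$, gives
\[
\int|\tRm|\phi^2|w|^2\le4\ve\int\bigl(\phi^2|\tn w|^2+|\tn\phi|^2|w|^2
+T^{-1}\phi^2|w|^2\bigr).
\]
We may assume $8\Lambda\ve\le1$. Then $\mathcal E:=\int\phi^2\omega|w|^2$
satisfies, with $c_4=c_4(n)$,
\[
\mathcal E'\le T^{-1}\mathcal E
+\int|w|^2\bigl(c_4|\tn\phi|^2+\omega\,\p_t\phi^2\bigr).
\]

Take $\phi=\chi_je^{-\alpha(t)d^2}$, where $d=d(x_0,\cdot)$ and
$\alpha(t)=A/(1-4c_4At)$ for $t\le t_1:=1/(8c_4A)$. Then
\[
\p_t\phi^2=-8c_4\alpha^2d^2\phi^2,\qquad
|\tn\phi|^2\le2|\tn\chi_j|^2e^{-Ad^2}+8\alpha^2d^2\phi^2 .
\]
Consequently $\mathcal E'\le T^{-1}\mathcal E+C\int|\tn\chi_j|^2e^{-Ad^2}$, and
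$\mathcal E(0)=0$. Gronwall's inequality, \eqref{cap} and Fatou's lemma show
that $w=0$ for $t\le t_1$. Repeating the argument on successive intervals of
length $t_1$ gives $g_1=g_2$.

We may assume $8\sqrt n\,\ve\le\delta/2$, so that the solution $g$ of Theorem
\ref{main} satisfies $|g-\tg|\le\delta/2$. This settles the first case. In the
second case, $g'=g$ on any initial interval on which $|g'-\tg|\le\delta$. On
such an interval we then have $|g'-\tg|\le\delta/2$. By continuity, the largest
such interval is $[0,T']$.
\end{proof}

\section{A counterexample with bounded Ricci curvature}\label{example}

The example rests on the instability of the Euclidean Schwarzschild metric,
found by Gross, Perry and Yaffe \cite{GPY}. See Takahashi \cite{Tak} for a proof
and for an associated ancient Ricci flow. The idea of gluing this metric into a
collapsed flat manifold is due to Anderson \cite{And}.

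\subsection{The model space}
On $X=\R^2\times S^2\times\mathbb T^{n-4}$ consider
\[
g_X=N\,d\tau^2+N^{-1}dr^2+r^2g_{S^2}+dz^2,\qquad N=1-1/r,\quad r\ge1,
\]
where $\tau$ and the coordinates $z^i$ have period $4\pi$. This metric is
smooth, complete, Ricci-flat and of bounded geometry. In this subsection and the
next, $\n$ and all norms refer to $g_X$. We write $(\cdot,\cdot)$ and
$\|\cdot\|$ for the product and norm of $L^2$, and $\|\cdot\|_{\pm1}$ for the
norms of $H^{\pm1}$.

The operator $(L\psi)_{ij}:=\Delta\psi_{ij}+2R_{iajb}\psi^{ab}$ is self-adjoint
on symmetric $2$-tensors. Its essential spectrum lies in $(-\infty,0]$, because
the curvature tends to zero at infinity. The sectional curvature is $r^{-3}$ on
the $(\tau,r)$-plane and on the sphere, and $-\frac12r^{-3}$ on the four mixed
coordinate planes. For $\psi:=r^{-3}(Nd\tau^2+N^{-1}dr^2-r^2g_{S^2})$ one finds
\[
|\n\psi|^2=36Nr^{-8}+16Nr^{-8},\qquad R_{iajb}\psi^{ij}\psi^{ab}=8r^{-9}.
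\]
Thus $(L\psi,\psi)$ is a positive multiple of
$\int_1^\infty(68r^{-7}-52r^{-6})\,dr=\frac{14}{15}$.

So the top of the spectrum of $L$ is an isolated eigenvalue $\lambda>0$. Let
$\Pi$ be the projection onto its eigenspace. The rest of the spectrum lies in
$(-\infty,\lambda']$ for some $0\le\lambda'<\lambda$. Put
$\mu:=\frac12(\lambda+\lambda')$. Since also $(Lq,q)\le-\|\n q\|^2+C\|q\|^2$,
there is $c>0$ such that
\begin{equation}\label{gap}
(Lp,p)\ge\mu\|p\|^2+2c\|p\|_1^2,\qquad(Lq,q)\le\mu\|q\|^2-2c\|q\|_1^2
\end{equation}
for all $p,q\in H^1$ with $\Pi p=p$ and $\Pi q=0$.

On a Ricci-flat manifold $\Div L=\Delta\Div$. As $\Delta\le0$, the eigentensors
for $\lambda$ are divergence free. Fix a smooth compactly supported symmetric
tensor $\varphi$ with $\Pi\varphi\ne0$. The linearization of the Ricci tensor
gives
\begin{equation}\label{f}
f:=-2\Ric(g_X+\sigma\varphi)=\sigma L\varphi+\sigma F+O(\sigma^2).
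\end{equation}
All terms here are supported in the support of $\varphi$. The tensor $F$ is the
Lie derivative of $g_X$ along a compactly supported vector field, so $\Pi F=0$.

\subsection{Local instability}
The next lemma imposes no boundary condition.

\begin{lem}\label{unstable}
There are $\delta,\sigma_0>0$ such that for $0<\sigma<\sigma_0$ and
$\tg=g_X+\sigma\varphi$, problem \eqref{flow} has no smooth solution on
$\{r<\sigma^{-1/2}\}\times[0,\sigma^{-1/2}]$ with $|h|_{\tg}\le\delta$.
\end{lem}

\begin{proof}
Suppose that $h$ is such a solution, and put $r_\sigma:=\frac12\sigma^{-1/2}$.
Constants may depend on $\varphi$.
\medskip

\noindent\textbf{Step 1: Reduction to a linear equation.}
By Lemma \ref{interior}, $|\tn^2h|\le C$ on $\{r\le r_\sigma+2\}$. Interpolation
along geodesics gives $|h|+|\n h|\le C\sqrt\delta$ on $\{r\le r_\sigma\}$. By
\eqref{eq} and \eqref{R}, on this set
\begin{equation}\label{lin}
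\p_th=Lh+f+\Div(b_2*\n h)+b_1*\n h+b_0*h,\qquad|b_i|\le C(\sqrt\delta+\sigma).
\end{equation}
For $0<\eta<1$ let $\chi:=(e^{-\eta r}-e^{-\eta r_\sigma})_+$ and
$\xi:=e^{-\eta r_\sigma}r_\sigma^{3/2}$. We have
$|\n\chi|\le\eta(\chi+e^{-\eta r_\sigma})$, and $\{r\le r_\sigma\}$ has volume
at most $Cr_\sigma^3$. Hence
\begin{gather*}
\|\,|\n\chi|\,h\|\le\eta\|\chi h\|+C\xi,\qquad
\|\chi\n h\|\le2\|\chi h\|_1+C\xi,\\
\|\,|\n\chi|\,\n h\|\le\eta\|\chi\n h\|+C\xi,\qquad
\|\chi f-f\|\le C(\eta+\xi)\sigma .
\end{gather*}
For $v\in H^1$ we test \eqref{lin} with $\chi v$ and use
\[
(\n h,\n(\chi v))=(\n(\chi h),\n v)-(d\chi\otimes h,\n v)
+(\n h,d\chi\otimes v).
\]
Together with \eqref{f}, this shows that $u:=\chi h+\sigma\varphi$ satisfies
\[
\p_tu=Lu+\sigma F+e,\qquad
\|e\|_{-1}\le C(\eta+\sqrt\delta+\sigma)(\|u\|_1+\sigma)+C\xi .
\]
For fixed $\eta$ we have $\xi=o(\sigma)$ as $\sigma\to0$. Given $\vartheta>0$,
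we can therefore choose first $\eta$ and $\delta$, and then $\sigma_0$, so that
$\|e\|_{-1}\le\vartheta(\|u\|_1+\sigma)$.
\medskip

\noindent\textbf{Step 2: Exponential growth.}
Let $p:=\Pi u$ and $q:=u-p$. By \eqref{gap} and $\Pi F=0$,
\begin{align*}
\tfrac12\tfrac d{dt}\|p\|^2&\ge\mu\|p\|^2+c\|p\|_1^2
-\vartheta(\|u\|_1+\sigma)\|p\|_1,\\
\tfrac12\tfrac d{dt}\|q\|^2&\le\mu\|q\|^2-c\|q\|_1^2+C\sigma^2
+\vartheta(\|u\|_1+\sigma)\|q\|_1 .
\end{align*}
The two error terms add up to at most
$3\vartheta(\|p\|_1^2+\|q\|_1^2)+\vartheta\sigma^2$. For $0<\beta\le1$ put
$Y:=\|p\|^2-\beta\|q\|^2$ and $\vartheta:=c\beta/3$. Then
\[
Y'\ge2\mu\,(Y-C_1\beta\sigma^2),\qquad
Y(0)=\sigma^2\bigl(\|\Pi\varphi\|^2-\beta\|\varphi-\Pi\varphi\|^2\bigr),
\]
where $C_1$ depends only on $n$ and $\varphi$. Fix $\beta$ so small that
$Y(0)-C_1\beta\sigma^2\ge\frac12\sigma^2\|\Pi\varphi\|^2$. This choice does not
depend on $\sigma$, and it determines $\vartheta$, $\eta$ and $\delta$. We
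obtain
\[
\tfrac12\sigma^2\|\Pi\varphi\|^2e^{2\mu t}\le Y(t)\le\|u(t)\|^2
\le C\sigma^{-3/2}.
\]
For $t=\sigma^{-1/2}$ and small $\sigma$ this is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{counter} by gluing}
Let $m_i:=2^{-i}$ and $y_i:=(10i,0,0)\in\R^3$. Choose a smooth function $\ell>0$
on $\R^3$ which equals $m_i$ on $\{|y-y_i|\le3\}$, such that $\log\ell$ has
bounded first and second derivatives. The metric $dy^2+\ell^2(d\tau^2+dz^2)$ on
$\R^3\times\mathbb T^{n-3}$ is complete and has bounded curvature.

Fix a cutoff function $\zeta$ with $\zeta(s)=1$ for $s\le1$ and $\zeta(s)=0$ for
$s\ge\frac32$. For each large $i$, replace
$\{|y-y_i|\le2\}\times\mathbb T^{n-3}$ by the compact set
$\{r\le2/m_i\}\subset X$, equipped with the metric
\[
m_i^2(N_i\,d\tau^2+dz^2)+N_i^{-1}ds^2+s^2g_{S^2}+m_i^4\varphi,\qquad
s=m_ir,\quad N_i=1-\frac{m_i\zeta(s)}s .
\]
The metrics match near $s=|y-y_i|=2$, and we obtain a complete connected
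manifold $(M,\tg)$. On $\{1\le s\le2\}$ its curvature is $O(m_i)$. On $\{s<1\}$
we have $\tg=\sigma_i(g_X+\sigma_i\varphi)$ with $\sigma_i:=m_i^2$. There
$|\tRic|\le\sigma_i^{-1}\cdot C\sigma_i=C$ by \eqref{f}. So the Ricci curvature
of $\tg$ is bounded.

Suppose that \eqref{flow} has a solution on $M\times[0,T]$ with $|h|\le\delta$.
Restrict it to the $i$-th piece and rescale by $\sigma_i^{-1}$. This gives a
solution on $\{r<\sigma_i^{-1/2}\}\times[0,T/\sigma_i]$, which contradicts Lemma
\ref{unstable} for large $i$. Removing a point outside the glued pieces gives an
incomplete example.\qed

\section{Open problems}

The results above leave the following questions unanswered.
\begin{enumerate}
\item Can $\kappa_T$ be replaced by $k_T$ in Theorem \ref{main} on every
incomplete manifold?
\item Is there a hypothesis that covers both Theorem \ref{main} and the
tangentially stable non-flat cones of \cite{Ver,KV}?
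\item Theorem \ref{counter} only excludes solutions that stay close to $\tg$.
Does its complete example admit any complete Ricci flow?
\end{enumerate}

\end{document}
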